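\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\area}{ar}

\begin{document}

\title[Zeta functions in average polynomial time]{Zeta functions in average polynomial time, uniformly in the dimension}
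\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the scheme over $\Z$ defined by $m$ polynomials of degree at most $d$ in $n$ variables with $h$-bit coefficients. We give a deterministic algorithm which computes the zeta functions of the reductions of $V$ at all odd primes $p\leq N$ in $(mh(d+1)^n)^{O(1)}N\log^4N$ bit operations, with an absolute exponent. The average cost per prime is thus polynomial in $\log N$ and in the dense input size at the same time. No smoothness or genericity is assumed. Harvey's average polynomial time algorithm has a factor $(d+1)^{O(n^2)}$, and the deformation algorithms of Lauder and Tuitman require smoothness and are exponential in $\log p$. We express the number of points in terms of lower order deformations of nondegenerate exponential sums, and compute their Frobenius matrices from a toric degeneration by recurrences which do not depend on $p$.
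\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Computing zeta functions}
Let $m,n,d,h$ be positive integers, and let $f_1,\ldots,f_m\in\Z[x_1,\ldots,x_n]$ be polynomials of degree at most $d$ whose coefficients have at most $h$ bits. They define a closed subscheme $V$ of $\mathbb A^n_\Z$. For a prime $p$, the zeta function of $V_p=V\otimes\F_p$ is
$$Z(V_p,T)=\exp\Big(\sum_{r=1}^\infty \#V(\F_{p^r})\frac{T^r}{r}\Big).$$
It is a rational function by Dwork's theorem \cite{D1}. A central problem in the algorithmic theory of zeta functions (see \cite{W}) is to compute it in time polynomial in $\log p$ and in the dense input size $mh(d+1)^n$.

For a hypersurface over $\F_p$, the algorithm of Lauder and Wan \cite{LW} takes time $(pd^n)^{O(n)}$. This bound has been improved in two directions. The first concerns the dimension. For a smooth projective hypersurface and $p\nmid 2d$, Lauder's deformation method \cite{L} takes time $(pd^n)^{O(1)}$. For a generic hypersurface, Tuitman \cite{T} lowers the dependence on $p$ to $p^{1/2+o(1)}$. These bounds are exponential in $\log p$.

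The second direction concerns the prime. Harvey shows that the cost per prime becomes polynomial in $\log N$ if all primes up to $N$ are treated together. For hyperelliptic curves \cite{H1}, his bound is also polynomial in the genus. For the hypersurface defined by an arbitrary form $f$ of degree $d$ in an $n$-dimensional torus, it is
$$2^{8n^2+16n}\,n^{4n+6+\epsilon}\,(d+1)^{4n^2+7n+\epsilon}\,N\log^2N\,\log^{1+\epsilon}(N\Vert f\Vert)$$
by \cite[Theorem 1.4]{H2}, and this is not polynomial in $(d+1)^n$. Cheng, Rojas and Wan \cite{CRW} make the algorithms of Lauder--Wan and Harvey over a given finite field polynomial in the number of equations. The possibility of average polynomial time versions of certain cohomological algorithms is raised in \cite{CHK} and \cite{K}.

In this paper we obtain both improvements at once, for arbitrary $V$. This solves the problem above on average over the odd primes.

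\begin{theorem}\label{main}
There exist an absolute constant $c$ and a deterministic algorithm which, given $f_1,\ldots,f_m$ and $N\geq 3$, computes $Z(V_p,T)$ for all odd primes $p\leq N$ in at most
$$\big(mh(d+1)^n\big)^c\,N\log^4N$$
bit operations. If $m\leq n+2$, then $\log^4N$ can be replaced by $\log^3N$.
\end{theorem}

\begin{remark}
Primes of bad reduction are included. Projective schemes are covered as well, since $\mathbb P^n$ is a disjoint union of $n+1$ affine spaces. To our knowledge, the theorem is new already for smooth hypersurfaces. The degree of the zeta function of a smooth hypersurface grows like $(d-1)^n$, so for $d\geq3$ the bound is optimal apart from the value of $c$ and the power of $\log N$. We do not try to make $c$ small. Our estimates fail for $p=2$. That one factor can be supplied by \cite{CRW}, at a cost independent of $N$.
\end{remark}

\subsection{Auxiliary exponential sums}\label{sums}
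The essential case is that of one homogeneous polynomial on a torus. In order to treat small primes, we allow coefficients in a ring $\cO=\Z[t]/(g(t))$, where $g$ is monic of degree $e$. For large primes we only use $\cO=\Z$. We call $p$ \emph{inert} if $\cO/p\cO$ is a field.

Let $f\in\cO[x_1,\ldots,x_n]$ be homogeneous of degree $d\geq 1$, possibly zero. Choose $\lambda\in\cO$, and for $1\leq i,j\leq n$ set
$$D=d+1,\qquad \omega_{ij}=D(i-j)^2,\qquad c_{ij}=\lambda^{\omega_{ij}},\qquad g_j=\sum_{i=1}^n c_{ij}x_i^D.$$
Let $p$ be inert, let $q=p^r$ with $e\mid r$, and embed $\cO/p\cO$ in $\F_q$. For a nontrivial additive character $\chi$ of $\F_q$ and $J\subset\{1,\ldots,n\}$, define
$$S_J(q)=\sum_{s\in\F_q^*}\ \sum_{x\in(\F_q^*)^n}\ \sum_{y\in(\F_q^*)^J}\chi\Big(sf(x)+\sum_{j\in J}y_jg_j(x)\Big).$$

\begin{proposition}\label{identity}
Each $S_J(q)$ is an integer independent of $\chi$, and $|S_J(q)|\leq q^{2n+1}$. If $\det(c_{ij})$ is nonzero in $\F_q$, then
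$$q\cdot\#\{x\in(\F_q^*)^n:\ f(x)=0\}=(q-1)^n-\sum_{J\neq\emptyset}S_J(q).$$
\end{proposition}

When $J\neq\emptyset$, a change of variable makes $sf$ a term of lower order than $\sum y_jg_j$. The singularities of $f$ then have no effect on the cohomology relative to the new variable. We now make this precise.

\subsection{The twisted de Rham complex}
Fix $J\neq\emptyset$. Let $j_0=\min J$, $\nu=n+|J|-1$, and
$$\Lambda=\Big\{(u,v)\in\Z^n\times\Q^J:\ v_j\in\Z\hbox{ for }j\neq j_0,\ \ \sum_iu_i=D\sum_jv_j\Big\}.$$
This is a lattice of rank $\nu$. The coordinates $u_i$ and $v_j$ $(j\ne j_0)$ form a basis $\theta_1,\ldots,\theta_\nu$ of its dual. Let $M\subset\Lambda$ be the monoid where all $u_i$ and all $v_j$ are nonnegative. For $\mu=(u,v)$, write $X^\mu=x^uy^v$, and define its \emph{weight} to be $w(\mu)=\sum_jv_j\in\frac1D\Z$. Let $z$ be a variable of weight $\frac1D$. In the graded ring $R=\cO[z][M]$, consider
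$$P=\sum_{j\in J}y_jg_j,\qquad F=y_{j_0}^{d/D}f,\qquad Q=P+zF.$$
Their weights are $1$, $\frac dD$ and $1$. The substitution $s=zy_{j_0}^{d/D}$ identifies $Q$ with the polynomial occurring in $S_J(q)$.

Regard $\theta_i$ as the $\cO[z]$-linear derivation $X^\mu\mapsto\theta_i(\mu)X^\mu$, and let
$$\nabla_i=\theta_i+\theta_i(Q)\qquad(1\leq i\leq\nu).$$
These operators commute. Their Koszul complex is the logarithmic twisted de Rham complex of $Q$ relative to the $z$-line. For $k\in\Z_{\geq0}^\nu$, write $\nabla^k=\nabla_1^{k_1}\cdots\nabla_\nu^{k_\nu}$ and $|k|=\sum k_i$.

\begin{proposition}\label{free}
For each $J\ne\emptyset$, one can compute in time $D^{O(n)}$ a set $B\subset M$ of elements of weight at most $\nu$ and a polynomial $\Delta_J\in\Z[\ep]$ with $\Delta_J(0)\in\Z[1/D]^*$, both depending only on $n,D,J$, with the following property. Put
$$\mathfrak d(\ep)=D\,\ep\,\det(\ep^{\omega_{ij}})\prod_{J\neq\emptyset}\Delta_J(\ep),\qquad \delta=\mathrm{Norm}_{\cO/\Z}\,\mathfrak d(\lambda),$$
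and suppose $\delta\neq0$. Then for every $w$, the elements
$$z^a\nabla^kX^b\qquad\Big(b\in B,\quad \frac aD+|k|+w(b)\leq w\Big)$$
form an $\cO[1/\delta]$-basis of the part of $R[1/\delta]$ of weight at most $w$.
\end{proposition}

Note that $\delta$ does not depend on $f$. Assume $\delta\ne0$. The top cohomology
$$H=R[1/\delta]\Big/\sum_i\nabla_iR[1/\delta]$$
is then free over $\Z[1/\delta][z]$ with basis $t^iX^b$ $(0\leq i<e,\ b\in B)$. Matrices refer to this basis and act on column vectors. The operator $\frac{\partial}{\partial z}+F$ commutes with the $\nabla_i$ and defines a connection on $H$. Let $\widetilde G(z)$ be its matrix, and define $C(z)=\sum_{k\ge0}C_kz^k$ by
\begin{equation}\label{Cz}
C'(z)=C(z)\widetilde G(z),\qquad C(0)=I.
\end{equation}
The $C_k$ are matrices over $\Q$. We set $C_k=0$ for $k<0$.

\subsection{The Dwork operator}
Call $p$ \emph{admissible} if it is odd and inert and does not divide $\delta$. In particular $p\nmid D$. Let $\sigma$ be the Frobenius automorphism of $\cO_p=\cO\otimes\Z_p$, let $W=\Z_p[\rho]$ with $\rho^D=-p$, and normalize $\ord p=1$. On formal series in the monomials of $R$ with coefficients in $\cO\otimes W[1/p]$, we have two $W$-linear operators. The operator $\Phi$ acts by $\sigma$ on $\cO_p$ and raises every monomial to the $p$-th power. The operator $\psi$ acts by $\sigma^{-1}$ on $\cO_p$, satisfies
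$$\psi(z^{pa}X^{p\mu})=\rho^{\,a+Dw(\mu)}z^aX^\mu,$$
and kills the monomials which are not $p$-th powers. Define
$$\alpha=\psi\circ\exp\Big(Q+\frac{\Phi(Q)}p\Big).$$
With this normalization we never have to compute in the extension of degree $p-1$ generated by Dwork's $\pi$. Denote by $\widehat R$ and $\widehat H$ the $p$-adic completions of $R\otimes W$ and $H\otimes W$. The superscript ``int'' denotes the part of integral weight.

\begin{theorem}\label{dwork}
Let $p$ be admissible.

(i) $\alpha$ acts on $\widehat R$, $\widehat H$, $\widehat H^{\rm int}$ and $\widehat H/z\widehat H$. Modulo $p^K$, its image in $\widehat H$ lies in the span of the $z^at^iX^b$ of weight less than $6K$.

(ii) If $q=p^r$ and $e\mid r$, then
$$e\,S_J(q)=(-1)^\nu(q-1)^2\,\Tr_W\big(\alpha^r,\widehat H^{\rm int}\big).$$

(iii) Let $A$ be the matrix of $\alpha$ on $\widehat H/z\widehat H$. For $a\geq0$ and a constant vector $\xi$, we have
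$$\alpha(z^a\xi)=C(z)^{-1}A\sum_{i\geq0}\rho^iz^i\,C_{pi-a}\,\xi.$$
\end{theorem}

So only a few coefficients $C_{pi-a}$ are needed for each $p$, and all of them belong to one recurrent sequence of rational matrices. It remains to find $A$. This is the Frobenius matrix of the exponential sum attached to $P$, and we have no closed formula for it. We reach it by a second deformation, which starts from a degeneration of the ring $\cO[M]$.

\begin{theorem}\label{base}
Suppose the coefficients of $g$ and $\lambda$ have at most $h$ bits. Given $K\ge1$ and a set $\cP$ of admissible primes $p\leq N$, one can compute $A$ modulo $p^K$ for all $p\in\cP$ in $(ehKD^n)^{O(1)}N\log^3N$ bit operations.
\end{theorem}

Several of our tools come from earlier work. The operator and its trace formula are Dwork's \cite{D1,D2}, in the toric setting of Adolphson and Sperber \cite{AS}. The relative complex over the space of coefficients, with its connection and horizontal Dwork operator, is studied by Fu, Li, Wan and Zhang \cite{FLWZ}, and lower order deformations by Haessig and Sperber \cite{HS}. We need explicit bounds, so we prove the versions that we use. Recovering a Frobenius matrix from its differential equation is Lauder's method \cite{L}, and it is combined with fast evaluation of recurrences in \cite{T}. Kedlaya \cite{K} starts such a computation at a singular point in the hypergeometric case. Harvey \cite{H2} avoids smoothness hypotheses by a different deformation from a diagonal form, whose matrices have size $(d+1)^{O(n^2)}$. The amortization over $p$ uses the accumulating remainder trees of \cite{CGH,H1}.

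Section 1 contains the proofs of Propositions \ref{identity} and \ref{free}, together with the construction of the degeneration. Theorem \ref{dwork} is proved in Section 2. In Section 3 we give a finite formula for $A$ modulo $p^K$. In Section 4 we evaluate these formulas for many primes at once and deduce Theorems \ref{base} and \ref{main}. Section 5 lists two remaining questions.

\section{The staircase degeneration}

\subsection{Proof of Proposition \ref{identity}}
The sum $\sum_{y\in\F_q^*}\chi(ya)$ equals $q-1$ if $a=0$, and $-1$ otherwise. Summing first over $s$ and the $y_j$, we get the first assertion and
$$S_\emptyset(q)=q\cdot\#\{x\in(\F_q^*)^n:\ f(x)=0\}-(q-1)^n.$$
If $\det(c_{ij})\neq0$, the $g_j$ have no common zero in $(\F_q^*)^n$. Hence
$$\sum_JS_J(q)=\sum_{s,x}\chi(sf(x))\prod_{j=1}^n\sum_{y_j\in\F_q}\chi(y_jg_j(x))=0.$$
The proposition follows.

\subsection{}
Give $\Omega=\{1,\ldots,n\}\times J$ the product order. A \emph{chain} is a totally ordered subset of $\Omega$. For $l=(i,j)\in\Omega$, let $\mu_l\in M$ be the exponent of $x_i^Dy_j$, so that $P=\sum_lc_lX^{\mu_l}$.

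Given $\mu=(u,v)\in M$, cut the interval $[0,w(\mu)]$ into consecutive intervals $I_1,\ldots,I_n$ of lengths $u_i/D$, and also into consecutive intervals $I'_j$ $(j\in J)$ of lengths $v_j$. For $l=(i,j)$, let $\beta_l(\mu)$ be the length of $I_i\cap I_j'$. Then
$$\beta_l(\mu)\in\tfrac1D\Z_{\geq0},\qquad \mu=\sum_l\beta_l(\mu)\mu_l,$$
and $\supp\mu=\{l:\beta_l(\mu)>0\}$ is a chain. These are the coordinates for the staircase triangulation of a product of two simplices. Set
$$\varphi(\mu)=\sum_l\omega_l\beta_l(\mu).$$
This is an integer between $0$ and $Dn^2w(\mu)$.

\begin{lemma}\label{chains}
(i) A maximal chain $\tau$ has $\nu$ elements, and $\{\mu_l\}_{l\in\tau}$ is a basis of $\Lambda\otimes\Z[1/D]$.

(ii) Suppose $\mu\in M$ and $\mu=\sum\gamma_l\mu_l$ with real $\gamma_l\geq0$. If $\{l:\gamma_l>0\}$ is a chain, then $\gamma_l=\beta_l(\mu)$ for all $l$. Otherwise $\sum\omega_l\gamma_l>\varphi(\mu)$.
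\end{lemma}

\begin{proof}
(i) A maximal chain is a path from $(1,\min J)$ to $(n,\max J)$. Each step is an \emph{$i$-step}, which increases $i$ by one, or a \emph{$j$-step}, which replaces $j$ by its successor $j'$ in $J$. The successive differences of the $\mu_l$ are the exponents of the $(x_{i+1}/x_i)^D$ and the $y_{j'}/y_j$, each occurring once. With the first $\mu_l$, they generate $\Lambda\cap(D\Z^n\times\Z^J)$, which contains $D\Lambda$.

(ii) In the first case, place intervals of lengths $\gamma_l$ end to end in the order of the chain. Those with first index $i$ fill $I_i$, and those with second index $j$ fill $I'_j$. So $\gamma_l=\beta_l(\mu)$. In the second case, there are $i<i'$ and $j<j'$ with $\gamma_{ij'},\gamma_{i'j}>0$. Decreasing these two numbers and increasing $\gamma_{ij},\gamma_{i'j'}$ by the same small amount preserves $\mu$. It lowers $\sum\omega_l\gamma_l$, because
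$$\omega_{ij'}+\omega_{i'j}-\omega_{ij}-\omega_{i'j'}=2D(i'-i)(j'-j)>0.$$
The set of all $\gamma$ representing $\mu$ is compact, so the minimum is attained, and only at $\beta(\mu)$.
\end{proof}

\subsection{}\label{degeneration}
Let $\ep$ be a variable of weight $0$, and put
$$[\mu]=\ep^{\varphi(\mu)}X^\mu,\qquad \cR=\bigoplus_{\mu\in M}\cO[\ep]\,[\mu],\qquad P_\ep=\sum_lc_l[\mu_l].$$
By Lemma \ref{chains}, we have $[\mu][\mu']=\ep^k[\mu+\mu']$ with $k\geq0$, and $k=0$ exactly when $\supp\mu\cup\supp\mu'$ is a chain. In that case $\beta(\mu+\mu')=\beta(\mu)+\beta(\mu')$. So $\cR$ is a ring. Its fiber at $\ep=1$ is $R/zR$, and its fiber $\cR_0$ at $\ep=0$ is a deformed semigroup ring as in \cite{Bor}. On $\cR$ we write
$$P_i=\theta_i(P_\ep),\qquad P^k=P_1^{k_1}\cdots P_\nu^{k_\nu},\qquad \nabla_i=\theta_i+P_i.$$

We find a basis of $\cR_0$ by the shelling argument of \cite{KK}. For a maximal chain $\tau$, let $\cor(\tau)$ be the set of its elements which are entered by an $i$-step and left by a $j$-step, and let $\area(\tau)=\sum_{(i,j)\in\tau}i$. Given $\mu\in M$, add the smallest and the largest element of $\Omega$ to $\supp\mu$, and join any two consecutive elements by taking first the $j$-steps and then the $i$-steps. Call the resulting maximal chain $\tau(\mu)$. It is the only maximal chain $\tau$ with
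$$\cor(\tau)\subset\supp\mu\subset\tau.$$
It is also the unique maximal chain containing $\supp\mu$ for which $\area$ is minimal. Write $\area(\mu)=\area(\tau(\mu))$. The two characterizations give the following rules in $\cR_0$.
\begin{itemize}
\item[(a)] If $l\in\tau(\mu)$, then $[\mu_l][\mu]=[\mu+\mu_l]$ and $\tau(\mu+\mu_l)=\tau(\mu)$.
\item[(b)] If $l\notin\tau(\mu)$, then either $[\mu_l][\mu]=0$, or $[\mu_l][\mu]=[\mu+\mu_l]$ and $\area(\mu+\mu_l)>\area(\mu)$.
\end{itemize}
Define
$$B=\{b\in M:\ \beta_l(b)\leq1\hbox{ for }l\in\cor(\tau(b)),\quad \beta_l(b)<1\hbox{ for all other }l\}.$$
Its elements have weight at most $\nu$. Every $\mu\in M$ is uniquely of the form $b+\sum_{l\in\tau(b)}k_l\mu_l$ with $b\in B$ and $k_l\in\Z_{\ge0}$, and then in $\cR$ we have
\begin{equation}\label{decomp}
[\mu]=[b]\prod_{l\in\tau(b)}[\mu_l]^{k_l}.
\end{equation}
In particular, there are as many $P^k[b]$ as there are $[\mu]$ in each weight.

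Suppose for the moment that $\cO=\Z$ and $\lambda=1$. Filter $\cR_0[1/D]$ by the spans of the $[\mu]$ with $\area(\mu)\geq a$. The graded module is the direct sum over $\tau$ of the spans of the $[\mu]$ with $\tau(\mu)=\tau$. By (a), the summand for $\tau$ is free over the polynomial ring in the $[\mu_l]$ $(l\in\tau)$, with basis the $[b]$ such that $\tau(b)=\tau$. By (b), $P_i$ acts on it as $\sum_{l\in\tau}\theta_i(\mu_l)[\mu_l]$. By Lemma \ref{chains} (i), these linear forms are a system of coordinates over $\Z[1/D]$. So the $P^k[b]$ form a basis of $\cR_0[1/D]$.

Let $\Delta_J(\ep)$ be the determinant of the matrix expressing the $P^k[b]\in\cR$ of weight at most $\nu+1$ in terms of the $[\mu]$. We have shown that $\Delta_J(0)\in\Z[1/D]^*$. Since $\nu+1\leq2n$, the number of $\mu$ of weight at most $\nu+1$ is at most
\begin{equation}\label{count}
\binom{2nD+n}{n}\binom{3n}{n}=D^{O(n)}.
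\end{equation}
The entries of the matrix have degree and bit length $(nD)^{O(1)}$. So $B$ and $\Delta_J$ can be computed in time $D^{O(n)}$, and $\deg\Delta_J=D^{O(n)}$.

Return to general $\cO$ and $\lambda$ with $\delta\neq0$. Then $\lambda$ is a unit in $\cO[1/\delta]$. The substitution $\ep\mapsto\lambda\ep$ sends $[\mu]$ to $\lambda^{\varphi(\mu)}[\mu]$, and $\sum[\mu_l]$ to $P_\ep$. So the corresponding determinant is now a power of $\lambda$ times $\Delta_J(\lambda\ep)$. Put
$$\Delta(\ep)=\mathrm{Norm}_{\cO[\ep]/\Z[\ep]}\,\Delta_J(\lambda\ep).$$
Both $\Delta(0)$ and $\Delta(1)$ are units in $\Z[1/\delta]$.

\begin{lemma}\label{reduction}
(i) The $P^k[b]$ form a basis of $\cR[1/(\delta\Delta)]$ over $\cO[\ep,1/(\delta\Delta)]$, and so do the $\nabla^k[b]$. Hence the quotient $\cH$ of $\cR[1/(\delta\Delta)]$ by the images of the $\nabla_i$ is free with basis $[b]$ $(b\in B)$.

(ii) One can compute an integer $L=(eD^n)^{O(1)}$ with the following property. If $w$ is an integer and $w(\mu)\leq w$, then the coordinates of $\Delta^{w^2}[\mu]$ in $\cH$ lie in $\cO[1/\delta][\ep]$ and have degree at most $Lw^2$.
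\end{lemma}

\begin{proof}
Each $[\mu_l][b]$ has weight at most $\nu+1$. By Cramer's rule, $\Delta\cdot[\mu_l][b]$ is a combination of the $P^k[b']$ with coefficients in $\cO[1/\delta][\ep]$ of degree at most $L_0$, for an explicit $L_0=(eD^n)^{O(1)}$. We take $L_0\geq\max(\deg\Delta,Dn^2)$. Apply this to the factors in (\ref{decomp}) one at a time. We find that $\Delta^w[\mu]$ is a combination of the $P^k[b]$ of weight $w(\mu)$, with coefficients of degree at most $L_0w$. So the $P^k[b]$ generate. Their number in each weight equals the rank, so they form a basis. Since $\nabla^k[b]-P^k[b]$ has lower weight, (i) follows.

If $k\neq0$, write $P^k[b]=P_i\eta$ by removing one factor. Then $\eta$ is a combination of the $[\mu']$ of weight $w(\mu)-1$, with coefficients of degree at most $Dn^2w\le L_0w$. In $\cH$ we have $P_i\eta=-\theta_i(\eta)$. Now (ii) follows with $L=2L_0$ by induction on $w$, because $w+(w-1)^2\leq w^2$ for $w\ge1$.
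\end{proof}

\subsection{Proof of Proposition \ref{free}}
Set $\ep=1$ in Lemma \ref{reduction} (i). We see that the $X^b\prod_i\theta_i(P)^{k_i}$ form a homogeneous basis of $(R/zR)[1/\delta]$. Each weight space of $R$ has a finite filtration by the powers of $z$, and $\theta_i(Q)\equiv\theta_i(P)$ modulo $z$. So the $z^aX^b\prod_i\theta_i(Q)^{k_i}$ form a homogeneous basis of $R[1/\delta]$. They are the terms of highest weight of the $z^a\nabla^kX^b$. This proves the proposition.

\subsection{}\label{connection}
The operator
$$\nabla_\ep=\ep\frac{\partial}{\partial\ep}+\ep\frac{\partial P_\ep}{\partial\ep},\qquad \nabla_\ep[\mu]=\varphi(\mu)[\mu]+\sum_l\omega_lc_l[\mu_l][\mu],$$
commutes with the $\nabla_i$ and acts on $\cH$. Let $G(\ep)$ be its matrix in the basis $t^i[b]$. By Lemma \ref{reduction}, $\Delta^{(\nu+1)^2}G$ has entries in $\Z[1/\delta][\ep]$.

For $l\in\Omega$, the map $\partial_l:[\mu]\mapsto\beta_l(\mu)[\mu]$ is a derivation of $\cR_0$, since $\beta_l$ is additive on nonzero products. The operators
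$$\cN_l=\partial_l+\partial_l(P_\ep)=\partial_l+c_l[\mu_l]$$
on $\cR_0$ commute with each other, and $\nabla_i=\sum_l\theta_i(\mu_l)\cN_l$. So the $\cN_l$ act on $\cH_0=\cH/\ep\cH$, by matrices over $\Z[1/\delta]$.

\begin{lemma}\label{nilpotent}
$G(0)$ is nilpotent.
\end{lemma}

\begin{proof}
Given $\mu$, let $\theta:\Lambda\to\Z[1/D]$ be the linear form with $\theta(\mu_l)=\omega_l$ for $l\in\tau(\mu)$. Then $\theta(\mu)=\varphi(\mu)$. The operator $\theta+\theta(P_\ep)$ is a linear combination of the $\nabla_i$. Subtracting it from $\nabla_\ep$, we get in $\cH_0$
$$\nabla_\ep[\mu]=\sum_{l\notin\tau(\mu)}(\omega_l-\theta(\mu_l))\,c_l[\mu_l][\mu].$$
By rule (b) in \ref{degeneration}, the right side involves only $[\mu']$ with $\area(\mu')>\area(\mu)$. The function $\area$ takes finitely many values.
\end{proof}

\section{The trace formula}

In this section and the next, $p$ is admissible. Let $\pi^{p-1}=-p$ and $\Theta(T)=\exp(\pi T-\pi T^p)$. We use the following facts from \cite[\S4]{D2}. The coefficient of $T^k$ in $\Theta$ has order at least $k(p-1)/p^2$. The value $\Theta(1)$ is a primitive $p$-th root of unity. If $x$ is the Teichm\"uller lift of $\bar x\in\F_q$, where $q=p^r$, then
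$$\prod_{i=0}^{r-1}\Theta(x^{p^i})=\chi(\bar x),\qquad\hbox{with}\quad\chi=\Theta(1)^{\Tr_{\F_q/\F_p}}.$$
For $c\in\cO_p$, write
\begin{equation}\label{Ec}
E_c(T)=\exp\Big(cT+\frac{\sigma(c)T^p}p\Big)=\sum_{k\geq0}E_{c,k}T^k,\qquad
E_{c,k}=\sum_{0\le i\leq k/p}\frac{c^{k-pi}\sigma(c)^i}{(k-pi)!\,i!\,p^i}.
\end{equation}

\begin{lemma}\label{splitting}
(i) We have $\ord E_{c,k}\geq-\frac{5k}{6p}$.

(ii) The series $\Theta_c(T)=E_c(\pi T)$ converges on a disc of radius greater than $1$. If $e\mid r$ and $x$ is as above, then $\prod_{i=0}^{r-1}\Theta_{\sigma^i(c)}(x^{p^i})=\chi(\bar c\bar x)$.
\end{lemma}

\begin{proof}
Write $c=\sum_jp^j\gamma_j$ with Teichm\"uller representatives $\gamma_j$. Then
$$\Theta_c(T)=\exp(\pi cT-\pi\sigma(c)T^p)=\prod_{j\geq0}\Theta(\gamma_jT)^{p^j},$$
the product converging coefficientwise. The bound $k(p-1)/p^2$ holds for the $k$-th coefficient of every partial product. Hence it holds for $\Theta_c$, and the product converges uniformly on the closed unit disc. This gives (ii), since the factor with index $j$ contributes $\chi(\bar\gamma_j\bar x)^{p^j}$. It also gives
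$$\ord E_{c,k}\geq\frac{k(p-1)}{p^2}-\frac k{p-1}=-\frac kp\cdot\frac{2p-1}{p(p-1)}\geq-\frac{5k}{6p},$$
because $p\geq3$.
\end{proof}

\subsection{Proof of Theorem \ref{dwork} (i)}\label{proofi}
The series $E=\exp(Q+\Phi(Q)/p)$ is the product of the $E_c(\mathfrak m)$ over the terms $c\,\mathfrak m$ of $Q$, and each monomial $\mathfrak m$ has weight $1$. So the part of $E$ of weight $k$ has order at least $-\frac{5k}{6p}$. A term of weight $w$ in $\alpha(\xi)$ comes from terms of $E$ of weight at most $pw$, and $\psi$ multiplies it by $\rho^{Dw}$. Therefore, for $\xi\in R\otimes W$,
\begin{equation}\label{sixth}
\hbox{the part of weight $w$ of $\alpha(\xi)$ has order at least }\ w-\frac{5w}6=\frac w6.
\end{equation}
So $\alpha$ acts on $\widehat R$. It preserves $z\widehat R$, and it preserves $\widehat R^{\rm int}$ because $p\nmid D$.

We have $\psi\theta_i=p\theta_i\psi$ and $\theta_i(E)=\big(\theta_i(Q)+\Phi(\theta_i(Q))\big)E$. For $\eta$ homogeneous of weight $1$, we also have
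\begin{equation}\label{projection}
\psi(\Phi(\eta)\xi)=-p\,\eta\,\psi(\xi).
\end{equation}
Hence $p\theta_i\alpha(\xi)=\alpha(\nabla_i\xi)-p\,\theta_i(Q)\alpha(\xi)$, that is,
\begin{equation}\label{commute}
\alpha\nabla_i=p\nabla_i\alpha.
\end{equation}
So $\alpha$ acts on $\widehat H$. By Proposition \ref{free}, passing from $R$ to $H$ does not increase weights. The last assertion of (i) now follows from (\ref{sixth}).

\subsection{Proof of Theorem \ref{dwork} (ii)}
By (\ref{sixth}), the image of $\alpha$ modulo any $p^K$ lies in the span of finitely many basis elements, so all the traces below are defined.

Under $s=zy_{j_0}^{d/D}$, the Laurent monomials $z^aX^\mu$ of integral weight are exactly the Laurent monomials $s^ax^uy^v$ with integer exponents satisfying $\sum u_i=da+D\sum v_j$. Their exponents form a direct summand $\widetilde\Lambda$ of $\Z^{\nu+2}$ of rank $\nu+1$. Hence
$$S_J(q)=(q-1)\sum_{\bar x\in\mathrm{Hom}(\widetilde\Lambda,\F_q^*)}\chi(Q(\bar x)).$$
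The exponents occurring in $R^{\rm int}$ are all the points of $\widetilde\Lambda$ in a cone.

Rescale each monomial of weight $w$ by $\pi^w$. This does not change the diagonal entries of $\alpha^r$. It transforms $\alpha$ into $\psi_0\circ\prod\Theta_c(\mathfrak m)$, where $\psi_0$ is defined like $\psi$ without the power of $\rho$, and the product is over the terms of $Q$. The $r$-th power of this operator is
$$\psi_0^r\circ\Xi,\qquad \Xi=\prod_{c\,\mathfrak m}\ \prod_{i=0}^{r-1}\Theta_{\sigma^i(c)}(\mathfrak m^{p^i}).$$
It is $\cO_p$-linear since $e\mid r$. The sum of its diagonal entries is the sum of the coefficients of $\Xi$ with exponent in $(q-1)\widetilde\Lambda$. By orthogonality of characters, this is the average of $\Xi$ over the Teichm\"uller lifts of the points of $\mathrm{Hom}(\widetilde\Lambda,\F_q^*)$. By Lemma \ref{splitting} (ii), it equals $(q-1)^{-\nu-2}S_J(q)$. This number is rational, so
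$$\Tr_W(\alpha^r,\widehat R^{\rm int})=e\,(q-1)^{-\nu-2}S_J(q).$$

Consider the Koszul complex of the $\nabla_i$ on $\widehat R^{\rm int}/p^K$. Its term in homological degree $j$ consists of $\binom\nu j$ copies of this module. By (\ref{commute}), the maps $p^j\alpha$ form an endomorphism of the complex. By (\ref{sixth}), its image lies in the subcomplex whose $j$-th term is the part of weight at most $6K+\nu-j$. By Proposition \ref{free}, this subcomplex is a resolution, by free $W/p^K$-modules of finite rank, of the part of $\widehat H^{\rm int}/p^K$ of weight at most $6K+\nu$. That part is free too, so the resolution splits and traces are additive. Letting $K\to\infty$, we get
$$\Tr_W(\alpha^r,\widehat H^{\rm int})=\sum_{j=0}^\nu\binom\nu j(-q)^j\,\Tr_W(\alpha^r,\widehat R^{\rm int})=(1-q)^\nu\,\Tr_W(\alpha^r,\widehat R^{\rm int}).$$
The two formulas give (ii).

\subsection{Proof of Theorem \ref{dwork} (iii)}
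We use a bar for objects modulo $z$. Let $\xi\in\widehat R$. Expand $\exp(zF)\xi$ in powers of $z$, and take the class of each coefficient modulo the images of the $\overline\nabla_i$. This gives an element $\iota(\xi)$ of $(\widehat H/z\widehat H)[1/p][[z]]$. We have
$$\exp(zF)\circ\nabla_i=\overline\nabla_i\circ\exp(zF),\qquad \exp(zF)\circ\Big(\frac\partial{\partial z}+F\Big)=\frac\partial{\partial z}\circ\exp(zF).$$
So $\iota$ factors through $\widehat H$, and its matrix satisfies (\ref{Cz}). Thus its matrix is $C(z)$.

Now take $\xi\in R\otimes W$, and write $\exp(zF)\xi=\sum_k\xi_kz^k$. Each $\xi_k$ is a finite sum of terms. By (\ref{projection}) with $\eta=zF$, we have
\begin{align*}
\exp(zF)\,\alpha(\xi)&=\psi\Big(\exp\Big(-\frac{\Phi(zF)}p\Big)E\,\xi\Big)\\
&=\psi\Big(\exp\Big(P+\frac{\Phi(P)}p\Big)\exp(zF)\,\xi\Big)=\sum_{i\geq0}\rho^iz^i\,\overline\alpha(\xi_{pi}).
\end{align*}
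Apply this to $z^a$ times a constant vector $\xi$, and pass to classes. We obtain $C(z)\alpha(z^a\xi)=\sum_i\rho^iz^iAC_{pi-a}\xi$, as required.

\section{The Frobenius matrix}

\subsection{}
Let $\mathcal W$ be the $p$-adic completion of $W[\ep,1/\Delta(\ep)]$. It contains $1/\Delta(\ep^p)$. As $\Delta(0)$ and $\Delta(1)$ are $p$-adic units, elements of $\mathcal W$ can be expanded in $W[[\ep]]$ and evaluated at $\ep=1$.

We use a prime for the pull-back by $\ep\mapsto\ep^p$. Thus $\cR'$ has basis $[\mu]'=\ep^{p\varphi(\mu)}X^\mu$ over $\cO[\ep]$. Its operators $\nabla_i'$ and $\nabla'_\ep$ are formed with $P_{\ep^p}$, and the matrix of $\nabla'_\ep$ on $\cH'$ is $pG(\ep^p)$. Extend $\Phi$ by $\Phi(\ep)=\ep^p$, and extend $\psi$ so that it is \emph{linear} in $\ep$. Since $\varphi(p\mu)=p\varphi(\mu)$, we have $\psi([p\mu])=\rho^{Dw(\mu)}[\mu]'$. Define
$$\alpha_\ep=\psi\circ\exp\Big(P_\ep+\frac{\Phi(P_\ep)}p\Big).$$
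The estimate (\ref{sixth}) holds for $\alpha_\ep$ with the same proof. So $\alpha_\ep$ maps the completion of $\cR\otimes_{\Z[\ep]}\mathcal W$ to that of $\cR'\otimes_{\Z[\ep]}\mathcal W$.

Formula (\ref{projection}) becomes $\psi(\Phi(\eta)\xi)=-p\,\eta|_{\ep\mapsto\ep^p}\,\psi(\xi)$. Moreover, $\ep\frac\partial{\partial\ep}$ commutes with $\psi$, and $\ep\frac\partial{\partial\ep}\circ\Phi=p\,\Phi\circ\ep\frac\partial{\partial\ep}$. The computation in \ref{proofi} therefore gives
$$\alpha_\ep\nabla_i=p\nabla'_i\alpha_\ep,\qquad \alpha_\ep\nabla_\ep=\nabla'_\ep\alpha_\ep.$$
So $\alpha_\ep$ induces a map $\cH\otimes\mathcal W\to\cH'\otimes\mathcal W$. Its matrix $A(\ep)$ satisfies $A(1)=A$ and
\begin{equation}\label{horizontal}
\ep\frac{dA(\ep)}{d\ep}+pG(\ep^p)A(\ep)=A(\ep)G(\ep).
\end{equation}

Let $U(\ep)=\sum_{k\ge0}U_k\ep^k$ be the matrix over $\Q[[\ep]]$ defined by
\begin{equation}\label{U}
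\ep\frac{dU}{d\ep}=UG-G(0)U,\qquad U_0=I.
\end{equation}
It exists and is unique, since by Lemma \ref{nilpotent} the operator $k+\mathrm{ad}\,G(0)$ is invertible for $k\geq1$. It does not depend on $p$.

\begin{proposition}\label{continuation}
Let $K\geq1$, $s=36K^2$ and $L'=Ls+6KDn^2$. Write $\Delta(\ep)^sU(\ep)^{-1}=\sum_jY_j\ep^j$. Then
$$\Delta(1)^sA\equiv\sum_{j=0}^{L'-1}Y_j\,A(0)\sum_{k=0}^{p(L'-j)-1}U_k\pmod{p^K}.$$
\end{proposition}

\begin{proof}
Write $U(\ep^p)A(\ep)U(\ep)^{-1}=\sum_kT_k\ep^k$. By (\ref{horizontal}) and (\ref{U}), we have $kT_k=T_kG(0)-pG(0)T_k$. The right side is a nilpotent operator applied to $T_k$. So $T_k=0$ for $k\geq1$, and
\begin{equation}\label{deform}
\Delta(\ep^p)^sA(\ep)=\Big(\sum_jY_j\ep^{pj}\Big)A(0)\,U(\ep).
\end{equation}

Modulo $p^K$, only those $[\mu]'$ with $w(\mu)<6K$ occur in $\alpha_\ep(t^i[b])$. The coefficient of $[\mu]'$ comes from products $[b]\prod[\mu_l]^{k_l}$ of weight $pw(\mu)$. So it is a polynomial in $\ep$ of degree at most $Dn^2pw(\mu)<6pKDn^2$. By Lemma \ref{reduction} (ii), the coordinates of $\Delta(\ep^p)^s[\mu]'$ in $\cH'$ are $p$-integral polynomials of degree at most $pLs$. Hence $\Delta(\ep^p)^sA(\ep)$ is congruent modulo $p^K\mathcal W$ to a polynomial matrix of degree less than $pL'$. Its value at $\ep=1$ is therefore congruent to the sum of its first $pL'$ Taylor coefficients. We read these off from (\ref{deform}).
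\end{proof}

\subsection{}
It remains to find $A(0)$, which we regard as a $\sigma^{-1}$-semilinear operator on $\cH_0\otimes W$. Fix $b\in B$. For each $l\in\Omega$, there is a unique integer $0\leq r_l<p$ such that
$$\beta'_l:=\frac{\beta_l(b)+r_l}p\in\frac1D\Z.$$
We have $0\leq\beta'_l\leq1$. Moreover, $\beta_l'=0$ if and only if $\beta_l(b)=0$, and $\beta'_l=1$ if and only if $\beta_l(b)=1$. Put $b'=\sum\beta'_l\mu_l$. Both $pb'$ and $Db'$ lie in $\Lambda$, so $b'\in\Lambda$. It follows that $\supp b'=\supp b$ and $b'\in B$.

\begin{proposition}\label{limit}
For $\gamma\in\cO_p$, we have
$$A(0)(\gamma[b])=\sigma^{-1}(\gamma)\,\rho^{Dw(b')}\prod_{l\in\Omega}\Gamma_l(\cN_l-\beta_l')\,[b'],$$
where
$$\Gamma_l(T)=\sum_{k\geq0}\sigma^{-1}(E_{c_l,\,pk+r_l})\Big(\frac{-p}{c_l}\Big)^kT(T-1)\cdots(T-k+1).$$
The scalar coefficient in the $k$-th term lies in $\cO_p$, and is divisible by $p^K$ if $k\geq6K+5$.
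\end{proposition}

\begin{proof}
Each $c_l$ is a unit in $\cO_p$. By Lemma \ref{splitting} (i), the $k$-th coefficient has order at least $(k-5)/6>-1$. Its order is an integer or infinite, and the last assertion follows.

At $\ep=0$, we have to apply $\psi$ to $\gamma[b]\prod_lE_{c_l}([\mu_l])$. A product $[b]\prod[\mu_l]^{n_l}$ vanishes in $\cR_0$ unless $\supp b\cup\{l:n_l>0\}$ is a chain. If this set is a chain, the product is $[\mu]$ with $\beta_l(\mu)=\beta_l(b)+n_l$. Then $\mu\in pM$ if and only if $n_l=pk_l+r_l$ for some integers $k_l\geq0$. For exponents of this form, we have
$$\psi\Big([b]\prod_l[\mu_l]^{pk_l+r_l}\Big)=\rho^{Dw(b')}\,[b']\prod_l(-p[\mu_l])^{k_l}.$$
This also holds when the set is not a chain, because it equals $\supp b'\cup\{l:k_l>0\}$ and so both sides vanish.

Finally, if $\partial_l\xi=\beta\xi$, then $(\cN_l-\beta)\xi=c_l[\mu_l]\xi$. Multiplication by $[\mu_l]$ raises the eigenvalue of $\partial_l$ by one and does not change those of the other $\partial_{l'}$. By induction,
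$$[b']\prod_l(c_l[\mu_l])^{k_l}=\prod_l\prod_{i=0}^{k_l-1}(\cN_l-\beta'_l-i)\,[b'].$$
Summing over all $(k_l)$, we get the formula.
\end{proof}

\section{The algorithm}

\subsection{}\label{conventions}
We call a quantity \emph{small} if it is bounded by an absolute power of the product of $(d+1)^n$ and those of the parameters $m,e,h,K,r$ which occur in the statement being proved. A small bound never depends on $p$ or $N$. We say that a computation is \emph{fast} if it takes a small multiple of $N\log^3N$ bit operations. To compute a $p$-adic number modulo $p^K$ means to find it up to an error of order at least $K$.

Integers of $k$ bits can be multiplied and divided in time $O(k\log k)$ by \cite{HH}. Linear algebra over $\Q$ and over $\Q(\ep)$ takes polynomial time. Listing the primes up to $N$ is fast (see \cite[\S2]{H2}). So is any computation costing a small multiple of $\log^3N$ for each prime $p\leq N$.

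The next lemma is a form of the accumulating remainder tree of \cite{CGH,H1}.

\begin{lemma}\label{tree}
Let $T(k)$ be a square matrix over $\Z[k]$, let $v_0$ be an integer vector, and let $\gamma\neq0$ and $s\geq0$ be integers. Define
$$v_k=\frac{T(k)}{\gamma k^s}\,v_{k-1}\quad(k\geq1),\qquad k(p)=\max\Big(0,\Big\lfloor\frac{ip-a}{j}\Big\rfloor\Big),$$
where $i,a\geq0$ and $j\geq1$ are integers. Suppose that $s,i,a,j,K$, the size and degree of $T$, and the bit lengths of $T,v_0,\gamma$ are small. For primes $p\nmid\gamma$ we have $\ord v_{k(p)}\geq-2si$. Computing $v_{k(p)}$ modulo $p^K$ for all such $p\leq N$ is fast.
\end{lemma}

\begin{proof}
We have $v_k=T(k)\cdots T(1)v_0/(\gamma^kk!^s)$ and $\ord k(p)!\leq ip/(p-1)\leq2i$. This gives the first assertion. It also shows that it suffices to find the numerator and the denominator modulo $p^{K'}$, where $K'=K+4si$. The denominator is a product of the same kind with matrices of size one, so we only treat the numerator.

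Take a balanced binary tree with leaves $k=1,\ldots,iN+1$. To the leaf $k$, attach the matrix $T(k)$ and the modulus $\prod_{k(p)=k-1}p^{K'}$. Going up the tree, attach to each node the ordered product of the matrices and the product of the moduli of its leaves. Going down, compute at each node the product of all matrices at earlier leaves, reduced by the modulus of that node. At a first child, this is a reduction of the value at the parent. At a second child, we first multiply by the matrix of its sibling. The values at the leaves give the required residues. On each level, the integers involved have total length a small multiple of $N\log N$. There are $O(\log(iN+2))$ levels. So the computation is fast.
\end{proof}

\subsection{Proof of Theorem \ref{base}}\label{proofbase}
The matrices $G$ and $\cN_l$ are found by writing elements of weight at most $\nu+1$ in the basis $t^i\nabla^k[b]$. By (\ref{count}), this takes small time. So does the exact computation of the $Y_j$ with $j<L'$. In particular, these are rational matrices of small bit length.

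Next consider the partial sums of the $U_k$. Write $\Delta^{(\nu+1)^2}=\sum\eta_j\ep^j$ and $\Delta^{(\nu+1)^2}G=\sum G_j\ep^j$. Then $\eta_0\in\Z[1/\delta]^*$, and (\ref{U}) says that
$$\eta_0\big(k+\mathrm{ad}\,G(0)\big)U_k=\sum_{j\geq1}\Big(U_{k-j}G_j-\eta_j\big(k-j+G(0)\big)U_{k-j}\Big),$$
where $U_k=0$ for $k<0$. By Lemma \ref{nilpotent}, with $s_0=2e|B|$ we have
$$\big(k+\mathrm{ad}\,G(0)\big)^{-1}=k^{-s_0}\sum_{i=0}^{s_0-1}k^{s_0-1-i}\big(-\mathrm{ad}\,G(0)\big)^i.$$
Let $v_k$ consist of the entries of $U_0+\cdots+U_k$ and of as many of $U_k,U_{k-1},\ldots$ as the recurrence requires. Then $v_k$ is a sequence as in Lemma \ref{tree}, and every prime factor of $\gamma$ divides $\delta$. So the computation of the $L'$ partial sums in Proposition \ref{continuation}, to any small precision, is fast.

For $A(0)$ we use Proposition \ref{limit} and (\ref{Ec}). Besides factorials of small integers, we need the factorials of
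$$pk+r_l=\frac{pD(k+\beta'_l)-D\beta_l(b)}D$$
for small $k$. These are of the form $(ip-a)/D$ with $i$ small and $0\leq a\leq D$. We apply Lemma \ref{tree} with $T(k)=k$ to all such pairs $(i,a)$.

The remaining steps are done for each $p$ separately. We find $\sigma(t)$ by Newton iteration from $t^p$, we find the powers of $c_l$ by repeated squaring, and we evaluate the formulas of Propositions \ref{limit} and \ref{continuation}. Each formula involves a small number of terms and factors, whose orders are bounded below by the negative of a small number. So a small working precision gives $A$ modulo $p^K$. These steps cost a small multiple of $\log^3p$. This proves Theorem \ref{base}.

\begin{proposition}\label{few}
There is an explicit bound $q_0=(d+1)^{O(n)}$ with the following property. Let $V\subset\mathbb A_{\cO}^n$ be defined by $m\leq n+2$ polynomials of degree at most $d$. Suppose their coefficients and those of $g$ have at most $h$ bits. Let $\cP$ be a given set of odd inert primes $p\leq N$ with $p^e>q_0$, and let $e\mid r$. Then the computation of $\#V(\F_{p^r})$ for all $p\in\cP$ is fast.
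\end{proposition}

Here $\F_{p^r}$ is an $\cO$-algebra as in \ref{sums}.

\begin{proof}
Let $q=p^r$. The polynomial $\sum_ix'_if_i(x)$ in $n+m$ variables has
$$q^m\,\#V(\F_q)+q^{m-1}\big(q^n-\#V(\F_q)\big)$$
zeros, so it suffices to count these. Decompose $\mathbb A^{n+m}$ into $2^{n+m}$ tori. On each of them, homogenize the polynomial to degree $d+1$ with one more invertible variable. This multiplies the number of zeros by $q-1$. There are at most $2n+3$ variables, so the meaning of ``small'' is unchanged. After renaming $n$ and $d$, we are in the situation of \ref{sums}.

First suppose that $\lambda$ has small bit length and that all primes in $\cP$ are admissible. By Proposition \ref{identity}, it suffices to compute the $2^n-1$ integers $S_J(q)$. For $K=(2n+1)r+e+1$ we have $p^K>2e|S_J(q)|$, so it suffices to find $eS_J(q)$ modulo $p^K$. By Theorem \ref{dwork} (i) and (ii), we only need the matrix of $\alpha$ modulo $p^K$ on the $z^at^iX^b$ of integral weight less than $6K$. There are at most $6Ke|B|$ of them. By Theorem \ref{dwork} (iii), this matrix is obtained from
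$$A,\qquad C(z)^{-1}\bmod z^{6KD},\qquad C_{pi-a}\quad(0\leq i,a<6KD).$$
Theorem \ref{base} provides $A$. The elements $FX^b$ have weight less than $\nu+1$. So by Proposition \ref{free}, the matrix $\widetilde G=\sum\widetilde G_jz^j$ has entries in $\Z[1/\delta][z]$ of degree less than $D(\nu+1)$, and it can be computed in small time. So can the truncation of $C(z)^{-1}$. By (\ref{Cz}), we have
$$kC_k=\sum_{j\geq0}C_{k-1-j}\widetilde G_j.$$
Hence Lemma \ref{tree} provides the $C_{pi-a}$. As in \ref{proofbase}, the loss of precision is small. This settles the case of admissible primes.

We now show that any one $p\in\cP$ can be made admissible. If $p\mid d+1$, replace $f$ by $x_1f$, which has the same zeros on the torus. So we may assume $p\nmid D$. Take $q_0$ to be a bound for $\deg\mathfrak d$ in all the cases that occur. The coefficient of $\ep$ in $\mathfrak d(\ep)$ is a unit in $\Z[1/D]$. So $\mathfrak d$ has at most $q_0$ roots in the field $\cO/p\cO$. The $q_0+1$ elements
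$$\lambda=\sum_{i<e}a_it^i\qquad\Big(0\leq a_i<p,\quad \sum_ia_ip^i\leq q_0\Big)$$
are distinct modulo $p$, so by trying them we find one with $p\nmid\delta$. Since $a_i\leq q_0$, the bit lengths of $\lambda$ and of the nonzero integer $\delta$ are small.

Make such a choice for one prime in $\cP$, and treat all the primes in $\cP$ not dividing $\delta$ together. At most $\log_2|\delta|$ primes are left, and this number is small. For each of them, make a new choice and repeat the computation.
\end{proof}

To reduce the number of equations, we use Kronecker's argument. It is applied to zeta functions over a single finite field in \cite{CRW}. We need choices which work for many primes at once. For a scalar $a$, put $f^{(a)}=\sum_{i=1}^ma^{i-1}f_i$. The empty set has dimension $-1$.

\begin{lemma}\label{kronecker}
Let $V\subset\mathbb A^n$ be defined over a field by $f_1,\ldots,f_m$ of degree at most $d$. Let $0\leq k\leq n$, and let $V'\supset V$ be defined by $k$ polynomials of degree at most $d$. Suppose $\dim(V'\setminus V)\leq n-k$. Then for all but at most $md^n$ values of $a$, we have
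$$\dim\big((V'\cap\{f^{(a)}=0\})\setminus V\big)\leq n-k-1.$$
\end{lemma}

\begin{proof}
By B\'ezout's inequality, $V'$ has at most $d^n$ geometric irreducible components. Those not contained in $V$ have dimension at most $n-k$. On each of them choose a geometric point $x\notin V$. Then $f^{(a)}(x)$ is a nonzero polynomial in $a$ of degree less than $m$. Any $a$ which is not a root of one of these polynomials has the required property.
\end{proof}

\begin{lemma}\label{recover}
Let $V\subset\mathbb A^n_{\F_q}$ be defined by any number of polynomials of degree at most $d$, and let $b_0=(4d+9)^{2n+1}$. Given $\#V(\F_{q^r})$ for $r_0\leq r<r_0+2b_0$, where $r_0\ge1$, one can compute $Z(V,T)$ in time $(r_0b_0)^{O(1)}\log^2q$.
\end{lemma}

\begin{proof}
By Bombieri's bound \cite{B} (see also \cite{W}), the zeta function of a system of $m$ equations of degree at most $d$ in $n$ variables has at most $(4d+9)^{n+m}$ zeros and poles, counted with multiplicity. Choose a prime $\ell$ so large that the distinct reciprocal zeros and poles of $Z(V,T)$ have distinct $\ell$-th powers. Then their total number is the same over $\F_{q^\ell}$ as over $\F_q$. By Lemma \ref{kronecker}, for large $\ell$ the set $V$ is defined over $\F_{q^\ell}$ by $n+1$ equations of degree at most $d$. So this number is at most $b_0$.

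The sequence $\#V(\F_{q^r})$ thus satisfies a linear recurrence of order at most $b_0$ with nonzero characteristic roots. Any $2b_0$ consecutive terms determine its minimal recurrence by linear algebra over $\Q$. Running the recurrence backward gives the first $2b_0$ terms, and hence $Z(V,T)$ modulo $T^{2b_0+1}$. One more linear system gives the numerator and the denominator. All numbers involved have $(r_0b_0)^{O(1)}\log q$ bits.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $q_1=\max(q_0,2(n+1)md^n)$. Let $\cO$ be as before, and let $\cP$ be a set of odd inert primes $p\leq N$ with $p^e>q_1$. We first compute the zeta function of $V$ over $\cO/p\cO$ for all $p\in\cP$. If $m\leq n+2$, this is fast by Proposition \ref{few} and Lemma \ref{recover}.

Now let $m$ be arbitrary. We only need the case $\cO=\Z$ and the case where $\cP$ has one element. In both, there is an evident set $\mathcal A\subset\cO$ of $2(n+1)md^n$ elements of small bit length which are distinct modulo every $p\in\cP$. We choose $a_1,\ldots,a_{n+1}\in\mathcal A$ successively. Let $V^{(k)}$ be defined by $f^{(a_1)},\ldots,f^{(a_k)}$. Put $\cP_0=\cP$, and let $\cP_k$ be the set of those $p\in\cP_{k-1}$ for which $V^{(k)}\setminus V$ has dimension at most $n-k$ over $\cO/p\cO$. By Lemma \ref{kronecker}, a given $p\in\cP_{k-1}$ fails this condition for a proportion at most $\frac1{2(n+1)}$ of the choices of $a_k$. So for some choice we have
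$$|\cP_k|\geq\Big(1-\frac1{2(n+1)}\Big)|\cP_{k-1}|.$$

To find such a choice, we compute $\cP_k$ for every $a_k\in\mathcal A$. The set $V^{(k)}\setminus V$ is the union of the $m$ sets $V^{(k)}\setminus\{f_i=0\}$. The zeta function of each of these is the quotient of the zeta functions of two systems of at most $n+2$ equations. So its computation for all $p\in\cP$ is fast. The dimension of a nonempty scheme of finite type over $\F_q$ is the largest integer $j$ such that $q^{-j}$ is a pole of its zeta function \cite{Se}, and the empty scheme has zeta function $1$. Hence finding $a_k$ and $\cP_k$ is fast.

At the end we have $|\cP_{n+1}|\geq|\cP|/2$. For $p\in\cP_{n+1}$, the schemes $V^{(n+1)}$ and $V$ have the same points over every extension of $\cO/p\cO$. So we know the zeta function of $V$ for these primes. We then start again with $\cP\setminus\cP_{n+1}$. After $O(\log N)$ rounds no prime is left. The total cost is a small multiple of $N\log^4N$.

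Taking $\cO=\Z$, we obtain $Z(V_p,T)$ for all primes $q_1<p\leq N$ within the stated bounds.

Finally let $p\leq q_1$ be an odd prime. Let $r_0$ be the least integer with $3^{r_0}>q_1$. For each $e$ with $r_0\leq e<r_0+2b_0$, Shoup's deterministic algorithm \cite{Sh} constructs a monic irreducible polynomial of degree $e$ over $\F_p$ in time $(pe)^{O(1)}$. Lift it to $g\in\Z[t]$, and apply the procedure above with $\cP=\{p\}$ and with $p$ in place of $N$. Since $p$ and $e$ are small, this takes small time. It yields $\#V(\F_{p^e})$. Lemma \ref{recover} then gives $Z(V_p,T)$. There are fewer than $q_1$ such primes, and the proof is complete.

\section{Open questions}

The prime $2$ is excluded because of Lemma \ref{splitting} (i). For $p=2$, the number $\frac{2p-1}{p(p-1)}$ exceeds $1$, and (\ref{sixth}) is lost. The Artin--Hasse exponential converges better, but the resulting connection is no longer given by linear algebra in weights at most $\nu+1$.

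\begin{question}
Can the formulas of Theorem \ref{dwork} and Proposition \ref{continuation} be adapted to $p=2$ with polynomial bounds?
\end{question}

We compared $f$ with diagonal forms, so our bound only takes the degree of $f$ into account. For a general Newton polytope, the same approach would call for a regular triangulation whose heights and denominators are of polynomial size.

\begin{question}
For a hypersurface in a torus, can $(d+1)^n$ in Theorem \ref{main} be replaced by $2^n$ times the normalized volume of its Newton polytope?
\end{question}

\end{document}
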